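\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Fm}{\mathcal F_m}
\newcommand{\Qn}{\mathcal Q_n}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T_L}

\title{\bf A Short Proof of the Error Bounds for Bayesian Quadrature with Operator-Adapted Features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu and Li bound the worst-case error of Bayesian quadrature when the kernel is built from finitely many eigenfunctions of an elliptic operator. Their result has four parts, covering Mat\'ern and Gaussian weights under quasi-uniform and random designs. We derive all four from one estimate. Its proof cuts the domain into cubes, applies Morrey's inequality on each cube, and counts the design points in it. No scattered-data sampling inequality, matrix concentration inequality or dyadic decomposition of the spectrum is used. The argument also shows that one of the two sample-size conditions in each random-design theorem can be deleted.
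\end{abstract}

\section{Introduction}

Bayesian quadrature estimates an integral $I(f)=\int_\Omega f\ud\PP$ by its posterior mean under a Gaussian process prior \cite{OHagan}. With $n$ observations this takes $O(n^3)$ operations and requires integrals of the kernel. Zhu and Li \cite{ZL} address both difficulties with a kernel built from the first $m$ eigenfunctions of an elliptic operator on a box containing $\Omega$. Their main result, Theorems 1--4 of \cite{ZL}, bounds the mean squared error over the unit ball of $H^s(\Omega)$ for any $s>d/2$, whatever the smoothness of the kernel.

The four theorems have different hypotheses and rest on different tools. Fixed designs are handled by Sobolev sampling inequalities. Random designs are handled by concentration of the feature Gram matrix and of the empirical approximation error, under a condition on an infinite series over dyadic blocks of the spectrum. This raises three questions:
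\begin{itemize}
\item Is there a single estimate behind the four bounds?
\item Can a random design be treated with scalar probability alone, without changing the logarithmic factor in the sample size?
\item Is the series condition needed?
\end{itemize}

\subsection{Main results and contributions}

Our first contribution is one error bound, Proposition~\ref{prop:main}, that contains all four theorems. The weights enter its hypothesis only through a length $\rho$, the scale below which functions in the feature space vary little. The design enters only through the number of points in cubes of side comparable to $\rho$ or larger. Each theorem follows by choosing $\rho$, as shown in Table~\ref{tab:rho}.

Our second contribution is an elementary treatment of random designs. The theorems allow far more cubes than features, and then some cubes may be empty. We do not try to exclude them. Since the feature space has dimension at most $m$, Markov's inequality shows that the underfilled cubes carry at most half of the squared norm of every function in it. This gives exactly the factor $\log(4m/\delta)$ of \cite{ZL}.

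Finally, the series condition is never used. It can therefore be removed from Theorems 2 and 4 of \cite{ZL}.

\begin{table}[ht]
\centering
\caption{The four theorems as cases of Proposition~\ref{prop:main}. Here $\lambda=\eta/n$, $R=1+\lambda_m$, $\tau$ is the Mat\'ern order, and $C$ is the constant in Assumption~\ref{as:der}.}
\label{tab:rho}
\begin{tabular}{lllll}
\toprule
Result in \cite{ZL} & Weights & Design & Order of $\rho$ & Result here\\
\midrule
Theorem 1 & Mat\'ern & Fixed & $n^{-1/d}$ & Theorem~\ref{thm:1}\\
Theorem 2 & Mat\'ern & Random & $\lambda^{1/(2\tau)}$ & Theorem~\ref{thm:2}\\
Theorems 3 and 4 & Gaussian & Fixed and random & $[C\sqrt R\log(CR)]^{-1}$ & Theorem~\ref{thm:3}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work and comparison}

The estimator, the assumptions and the error bounds are due to Zhu and Li, as is the use of interior elliptic regularity to compare spectral and Sobolev norms. The version of \cite{ZL} available to us states the theorems and names the tools, but does not include the proofs. Our comparison is with the route described there, and we know of no other proof. We use no result from \cite{ZL}.

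A first line of related work concerns kernel estimators of linear functionals. Reading the weights as a regularized Riesz representer is standard; see Hirshberg, Maleki and Zubizarreta \cite{HMZ}. Kanagawa, Sriperumbudur and Fukumizu \cite{KSF} treat rough integrands by comparing them with smooth approximants. Tuo and Zou \cite{TZ} analyze functionals of full kernel ridge regression under fixed and random designs by comparing empirical and $L^2$ norms. Lemma~\ref{lem:riesz} combines these ideas.

A second line concerns such norm comparisons. For scattered points they go back at least to Utreras \cite{Utreras}, and the general sampling inequalities \cite{NWW,ALT} are proved by local polynomial approximation on the point set. We use instead the oscillation method of irregular sampling theory, as presented by F\"uhr and Gr\"ochenig \cite{FG}. The absorption step in Appendix~\ref{app:prop} is a regularized form of that method.

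For random points, the usual tools are the matrix Chernoff bound, as in Cohen, Davenport and Leviatan \cite{CDL}, and a dyadic splitting of the spectral tail, as in Krieg and Ullrich \cite{KU}. Filbir et al.\ \cite{FHJU} use cell occupancy and require every cell to be hit. Krieg and Sonnleitner \cite{KS} show that a few holes are harmless for Sobolev approximation. Lemma~\ref{lem:count} measures the holes with the inverse Christoffel function used in \cite{CDL}. We have not seen this step elsewhere.

For Gaussian weights we combine Taylor's formula with a Markov inequality for polynomials. This is the classical way to prove inequalities of Gorny type \cite{Gorny}. A similar logarithmic oversampling appears in Adcock and Shadrin \cite{AS}.

We write $\|g\|$ for the $L^2(\Omega)$ norm, $\langle g,v\rangle_n=n^{-1}\sum_i g(x_i)v(x_i)$, and $\|g\|_n^2=\langle g,g\rangle_n$. Constants in $\lesssim$ and $\asymp$ may depend on $d,B,s$ and on the constants in Assumptions~\ref{as:data}--\ref{as:design}. For Mat\'ern weights they may also depend on $\nu$ and $\ell$. They never depend on $n,m,\eta,\delta,\sigma_\epsilon,L$, on the Gaussian lengthscale, or on the constant $C$ of Assumption~\ref{as:der}, except that $C$ is a fixed number in Corollary~\ref{cor}.

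Section~\ref{sec:est} recalls the estimator. Section~\ref{sec:conv} states the error bounds, Section~\ref{sec:ex} specializes them to two operators, and Section~\ref{sec:disc} concludes. All proofs are in Appendix~\ref{app}.

\section{Operator-adapted finite-feature quadrature}\label{sec:est}

Let $\Omega=(-B,B)^d$ and $D_L=(-L,L)^d$ with $L>B$. Let $\TT$ be a nonnegative self-adjoint operator on $L^2(D_L)$ with eigenvalues $\lambda_1\le\lambda_2\le\cdots$ and a real orthonormal eigenbasis $(\phi_j)$. The working kernel is $\sum_{j\le m}w_j\phi_j(x)\phi_j(x')$, with one of the weight sequences
\[
w_j=(2\nu/\ell^2+\lambda_j)^{-\tau}\quad\text{(Mat\'ern)},\qquad
w_j=\ell^d e^{-\ell^2\lambda_j/2}\quad\text{(Gaussian)},
\]
where $\nu,\ell>0$ and $\tau=\nu+d/2$.

We observe $y_i=f(x_i)+\epsilon_i$ at the points of a design $X_n=\{x_1,\dots,x_n\}\subset\Omega$. Put $\Phi=(\phi_j(x_i))_{i\le n,\,j\le m}$, $W=\operatorname{diag}(w_1,\dots,w_m)$ and $z=(I(\phi_j))_{j\le m}$. For a nugget $\eta>0$, the estimator of \cite{ZL} is
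\begin{equation}\label{eq:est}
\widehat I_m(f)=z^\top W\Phi^\top(\Phi W\Phi^\top+\eta I_n)^{-1}y
=z^\top(\Phi^\top\Phi+\eta W^{-1})^{-1}\Phi^\top y.
\end{equation}
Its risk is
\[
\Qn=\sup_{\|f\|_{H^s(\Omega)}\le1}\EE_\epsilon\big[(I(f)-\widehat I_m(f))^2\mid X_n\big].
\]
Throughout, we set
\[
\lambda=\eta/n,\qquad R=1+\lambda_m,\qquad \Gamma=\max_{j\le m}\frac{(1+\lambda_j)^{-s}}{w_j}.
\]
On the feature space $\Fm=\operatorname{span}\{\phi_1,\dots,\phi_m\}\subset L^2(D_L)$ we use the two Hilbert norms
\[
\Big\|\sum_{j\le m}c_j\phi_j\Big\|_w^2=\sum_{j\le m}\frac{c_j^2}{w_j},\qquad
\|g\|_*^2=\|g\|_n^2+\lambda\|g\|_w^2 .
\]

\section{Convergence analysis for quadrature}\label{sec:conv}

\subsection{Assumptions}

The following conditions regroup Assumptions 1--12 of \cite{ZL}. The first three are in force throughout, and the fourth is used only for Gaussian weights.

\begin{assumption}\label{as:data}
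We have $s>d/2$, and $\PP$ has a bounded density on $\Omega$. Given $X_n$, the noise vector has mean zero and covariance $\sigma_\epsilon^2I_n$, where $\sigma_\epsilon\ge0$.
\end{assumption}

\begin{assumption}\label{as:op}
We have $L\ge B+c_0$ for a constant $c_0>0$. The operator $\TT$ is a nonnegative self-adjoint realization of $T_L=-\operatorname{div}(A\nabla\,\cdot\,)+V$. It has compact resolvent, and its domain contains $C_c^\infty(D_L)$. The matrix $A$ is symmetric and locally uniformly elliptic, with an ellipticity constant independent of $L$ on each fixed $U\Subset D_{B+c_0}$. The norms of $A$ and $V$ in $W^{2Q,\infty}(D_L)$ are bounded uniformly in $L$. Here $Q$ is an integer with $2Q>s$, and also $2Q>\tau$ for Mat\'ern weights.
\end{assumption}

\begin{assumption}\label{as:design}
One of the following holds.
\begin{itemize}
\item Fixed design: the fill distance $h_n=\sup_{x\in\Omega}\min_i|x-x_i|$ and the separation radius $q_n=\frac12\min_{i\ne j}|x_i-x_j|$ satisfy $h_n\lesssim q_n$. We then put $\vartheta=1$.
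\item Random design: the $x_i$ are i.i.d.\ with a density on $\Omega$ bounded above and away from zero. We then take $\delta\in(0,1)$ and put $\vartheta=\log(4m/\delta)$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{as:der}
The $\phi_j$ are smooth on $\overline\Omega$, and there is $C\ge1$ such that, for all $m$ and all multi-indices $\alpha$,
\[
\sup_{x\in\overline\Omega}\sum_{j\le m}|D^\alpha\phi_j(x)|^2\le C^{2|\alpha|+2}(1+\lambda_m)^{|\alpha|+d/2}.
\]
\end{assumption}

The random-design theorems of \cite{ZL} sample from $\PP$ itself. Assumption~\ref{as:design} covers that case and the extension in Remark 1 of \cite{ZL}. For a random design, every bound on $\Qn$ below is asserted with probability at least $1-\delta$ over $X_n$.

\subsection{A common error bound}

\begin{proposition}\label{prop:main}
Fix $t>d/2$ and $K_1>0$. There is a constant $K$ with the following property. Let $\rho\in(0,1]$ and $\kappa\ge1$ satisfy
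\begin{equation}\label{eq:res}
\rho^t\|g\|_{H^t(\Omega)}\le K_1\big(\|g\|+\kappa\sqrt\lambda\,\|g\|_w\big)\qquad\text{for all }g\in\Fm .
\end{equation}
If $n\rho^d\ge K\vartheta$, then
\[
\Qn\lesssim\kappa^2\big(\rho^{2s}+R^{-s}+\lambda\Gamma+\sigma_\epsilon^2/n\big).
\]
Both $K$ and the hidden constant may depend on $t$ and $K_1$, but not on $\rho$ or $\kappa$.
\end{proposition}

Condition~\eqref{eq:res} does not involve the design points. It says that, up to the penalty, a derivative of a function in $\Fm$ costs a factor $1/\rho$.

\subsection{Convergence rate with Mat\'ern-type weights}

\begin{theorem}\label{thm:1}
For Mat\'ern weights, a fixed design and $n$ larger than a constant,
\begin{align*}
\Qn\lesssim{}&\Big\{h_n^{d/2}\big(h_n^\nu+\eta^{1/2}\big)R^{(\tau-s)_+/2}
+\big(\eta^{-1/2}h_n^\nu+1\big)\big(h_n^s+R^{-s/2}\big)\Big\}^2\\
&+\sigma_\epsilon^2\big(\eta^{-1/2}h_n^\tau+h_n^{d/2}\big)^2 .
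\end{align*}
\end{theorem}

\begin{theorem}\label{thm:2}
For Mat\'ern weights and either design, there is a constant $K$ such that $n\ge K(\eta/n)^{-d/(2\tau)}\vartheta$ implies
\[
\Qn\lesssim R^{-s}+\frac\eta n\,R^{(\tau-s)_+}+\frac{\sigma_\epsilon^2}{n}.
\]
\end{theorem}

Theorem~\ref{thm:1} is Theorem 1 of \cite{ZL}. The random case of Theorem~\ref{thm:2} is Theorem 2 of \cite{ZL} without its second sample-size condition, the series condition.

\subsection{Extension to Gaussian-type weights}

\begin{theorem}\label{thm:3}
Consider Gaussian weights and either design, and let Assumption~\ref{as:der} hold. There is a constant $K$ such that, for any $K'>0$, the condition
\[
K\,C^dR^{d/2}[\log(CR)]^d\,\vartheta\le n\le K'\eta\,\ell^{-d}R^s
\]
implies
\[
\Qn\lesssim R^{-s}+\frac{\eta}{n\ell^d}\max\big\{1,\,e^{\ell^2\lambda_m/2}R^{-s}\big\}+\frac{\sigma_\epsilon^2}{n}.
\]
The hidden constant may depend on $K'$.
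\end{theorem}

The fixed case is Theorem 3 of \cite{ZL}, whose additional term $h_n^{2s}$ is not needed. The random case is Theorem 4 of \cite{ZL} without the series condition.

\section{Examples of eigenpairs and tuning rules}\label{sec:ex}

Take $L=B+1$. The examples in \cite{ZL} are the Laplacian $-\Delta$, with Dirichlet, Neumann or periodic boundary conditions, and the Legendre operator $-\sum_i\partial_i[(1-x_i^2/L^2)\partial_i]$. Their eigenfunctions are products of trigonometric functions and of Legendre polynomials, respectively.

\begin{corollary}\label{cor}
For these operators, either design and $m\ge2$, we have $\Qn\lesssim m^{-2s/d}+\sigma_\epsilon^2/n$ in each of the following cases, where $K$ is a sufficiently large constant.
\begin{itemize}
\item Mat\'ern weights, $\eta=nR^{-\max\{s,\tau\}}$, and $n\ge Km^{\max\{s,\tau\}/\tau}\vartheta$.
\item Gaussian weights, $\ell=R^{-1/2}$, $\eta=nR^{-s-d/2}$, and $n\ge Km(\log m)^d\vartheta$.
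\end{itemize}
\end{corollary}

This gives all the rates in Table 1 of \cite{ZL}. Fix $\delta$. Without noise, take $m$ as large as allowed. The Mat\'ern rates are then $n^{-2\min\{s,\tau\}/d}$ for fixed designs and $(n^{-1}\log n)^{2\min\{s,\tau\}/d}$ for random designs. The corresponding Gaussian rates are $n^{-2s/d}(\log n)^{2s}$ and $n^{-2s/d}(\log n)^{2s(1+1/d)}$. With noise, $m\asymp n^{d/(2s)}$ is allowed for large $n$ because $s,\tau>d/2$, and it gives the rate $n^{-1}$.

\section{Discussion}\label{sec:disc}

The quadrature bounds of \cite{ZL} need only two facts about the design. Most small cubes must contain their share of points, and no larger cube may contain much more than its share. Any other design with the two properties in Lemma~\ref{lem:count} satisfies the same bounds. We have not revisited the separate results of \cite{ZL} on credible intervals, feature-budget lower bounds and regression.

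\appendix
\section{Proofs}\label{app}

\subsection{The estimator as a Riesz representer}

The functions in $\Fm$ are continuous on $\overline\Omega$, by Lemma~\ref{lem:spec}(i) below and the Sobolev embedding.

\begin{lemma}\label{lem:riesz}
Suppose that $\|g\|\le\kappa\|g\|_*$ for all $g\in\Fm$. Then, for all $f\in H^s(\Omega)$ and $g\in\Fm$,
\[
\EE_\epsilon\big[(I(f)-\widehat I_m(f))^2\mid X_n\big]\lesssim
\|f-g\|^2+\kappa^2\big(\|f-g\|_n^2+\lambda\|g\|_w^2+\sigma_\epsilon^2/n\big).
\]
In particular, if $\|g\|\lesssim\sqrt\lambda\|g\|_w$ on $\Fm$, then $\Qn\lesssim1+\sigma_\epsilon^2/n$ for every design.
\end{lemma}

\begin{proof}
Let $u\in\Fm$ represent $I$ in the norm $\|\cdot\|_*$, so that
\[
I(g)=\langle u,g\rangle_n+\lambda\langle u,g\rangle_w\qquad(g\in\Fm).
\]
Its coefficient vector is $n(\Phi^\top\Phi+\eta W^{-1})^{-1}z$. By \eqref{eq:est}, $\widehat I_m(f)=n^{-1}\sum_iu(x_i)y_i$. Since $\|u\|_*^2=I(u)\lesssim\|u\|\le\kappa\|u\|_*$, we have $\|u\|_*\lesssim\kappa$. The variance is therefore $\sigma_\epsilon^2\|u\|_n^2/n\lesssim\kappa^2\sigma_\epsilon^2/n$. The bias is
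\[
I(f)-\langle u,f\rangle_n=I(f-g)-\langle u,f-g\rangle_n+\lambda\langle u,g\rangle_w ,
\]
and the Cauchy--Schwarz inequality gives the first claim. For the second, take $g=0$ and use $\sup_\Omega|f|\lesssim\|f\|_{H^s(\Omega)}$.
\end{proof}

\subsection{Eigenfunction expansions and Sobolev norms}

Let $\HH^t$ be the space of $v=\sum_jc_j\phi_j$ with $\|v\|_{\HH^t}^2=\sum_j(1+\lambda_j)^tc_j^2<\infty$.

\begin{lemma}\label{lem:spec}
Fix $t\in[0,2Q]$.
\begin{itemize}
\item[(i)] $\|v\|_{H^t(\Omega)}\lesssim\|v\|_{\HH^t}$ for all $v\in\HH^t$.
\item[(ii)] Each $f\in H^t(\Omega)$ has an extension $Ef$ with $\|Ef\|_{\HH^t}\lesssim\|f\|_{H^t(\Omega)}$.
\item[(iii)] $R\lesssim m^{2/d}$.
\end{itemize}
\end{lemma}

\begin{proof}
Interpolation with parameter $\theta$ between orders $0$ and $2Q$ gives order $2Q\theta$, both for $H^t(\Omega)$ and for the weighted $\ell^2$ spaces $\HH^t$, with constants independent of the weights \cite{CHM}. So it suffices to prove (i) and (ii) for $t=0$ and $t=2Q$, with one linear map $E$. Put $U=D_{B+c_0/2}$.

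(i) The case $t=0$ is immediate. For $t=2Q$ we use interior elliptic regularity \cite[Section 6.3.1]{Evans}: for cubes $U''\Subset U'\subset U$, an integer $0\le k\le2Q-2$, and $v\in L^2(U')$ with $T_Lv\in H^k(U')$ as a distribution,\footnote{The cited theorem assumes $v\in H^1_{\rm loc}$, which is automatic. The mollifications $v_\varepsilon$ satisfy $-\operatorname{div}(A\nabla v_\varepsilon)=(T_Lv-Vv)_\varepsilon+\operatorname{div}\{(A\nabla v)_\varepsilon-A\nabla v_\varepsilon\}$. Since $A$ is Lipschitz, the term in braces is bounded in $L^2_{\rm loc}$ by Friedrichs' lemma \cite[Lemma 17.1.5]{Hor}. Testing with $\chi^2v_\varepsilon$, for a cutoff $\chi$, bounds $v_\varepsilon$ in $H^1_{\rm loc}$.}
\[
\|v\|_{H^{k+2}(U'')}\lesssim\|T_Lv\|_{H^k(U')}+\|v\|_{L^2(U')}.
\]
Self-adjointness, tested against $C_c^\infty(D_L)$, shows that $\TT$ acts as $T_L$ in the sense of distributions. Apply the estimate to $\TT^{Q-1}v,\dots,\TT v,v$ in turn, on cubes shrinking from $U$ to $\Omega$.

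(ii) Stein's extension operator is bounded from $H^k(\Omega)$ to $H^k(\mathbb R^d)$ for every integer $k\ge0$ \cite[Chapter VI]{Stein}. Let $E$ be this operator followed by multiplication by a cutoff in $C_c^\infty(U)$ equal to $1$ on $\Omega$. The case $t=0$ follows. Since $\TT$ is closed, its domain contains all $H^2$ functions with compact support in $U$. For $k\le2Q-2$, the map $T_L:H^{k+2}(U)\to H^k(U)$ is bounded and does not enlarge supports. Hence $\|(1+\TT)^QEf\|_{L^2(D_L)}\lesssim\|f\|_{H^{2Q}(\Omega)}$.

(iii) Place in $\Omega$ exactly $m$ disjointly supported translates of a smooth bump, rescaled to a width of order $m^{-1/d}$. On their span, $\langle(1+\TT)v,v\rangle\lesssim\|v\|_{H^1(\Omega)}^2\lesssim m^{2/d}\|v\|^2$. Apply the min--max principle.
\end{proof}

\subsection{Oscillation and cell counts}

Call $r$ \emph{dyadic} if $r\in\{1,\frac12,\frac14,\dots\}$. Partition $\Omega$ into $r^{-d}$ cubes of side $2Br$, called \emph{$r$-cells}, assigning common faces arbitrarily. If $S$ is the $r$-cell containing $x$, put
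\[
\omega_rg(x)=\sup_{y\in S}|g(x)-g(y)|.
\]

\begin{lemma}\label{lem:osc}
Fix $t>d/2$ and put $\gamma=\frac12\min\{1,t-d/2\}$. For dyadic $r\le\rho$ and $g\in H^t(\Omega)$,
\[
\|\omega_rg\|\lesssim(r/\rho)^\gamma\big(\|g\|+\rho^t\|g\|_{H^t(\Omega)}\big).
\]
\end{lemma}

\begin{proof}
Let $|g|_{t,S}$ be the top-order seminorm of $H^t(S)$, in Slobodeckij form if $t$ is not an integer. The norm of $H^t(\Omega)$ is equivalent to $\|g\|+|g|_{t,\Omega}$. Morrey's embedding $H^t(\Omega)\subset C^\gamma(\overline\Omega)$ \cite[Section 1.4]{Grisvard} thus reads
\[
|g(x)-g(y)|\lesssim|x-y|^\gamma\big(\|g\|+|g|_{t,\Omega}\big).
\]
Rescale this to a $\rho$-cell $S$, which is a union of $r$-cells. We obtain
\[
\int_S(\omega_rg)^2\lesssim\rho^d\sup_S(\omega_rg)^2\lesssim(r/\rho)^{2\gamma}\big(\|g\|_{L^2(S)}^2+\rho^{2t}|g|_{t,S}^2\big).
\]
Sum over $S$ and use $\sum_S|g|_{t,S}^2\le|g|_{t,\Omega}^2$.
\end{proof}

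\begin{lemma}\label{lem:count}
There is a constant $K_0$ with the following property. Let $r$ be dyadic with $nr^d\ge K_0\vartheta$, and let $\bar r$ be the least dyadic number with $\bar r\ge\max\{r,m^{-1/d}\}$. Then both statements below hold, with probability at least $1-\delta$ if the design is random.
\begin{itemize}
\item[(a)] There is a union $G$ of $r$-cells, each containing $\gtrsim nr^d$ design points, such that $\|g\|^2\le2\|g\|_{L^2(G)}^2$ for all $g\in\Fm$.
\item[(b)] Each $\bar r$-cell contains $\lesssim n\bar r^d$ design points.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Fixed design.} The balls of radius $q_n$ about the design points are disjoint, and the closed balls of radius $h_n$ cover $\Omega$. Comparing volumes gives $h_n\asymp q_n\asymp n^{-1/d}$. For large $K_0$, the same comparison shows that each $r$-cell contains $\asymp nr^d$ points. This gives (b), and (a) with $G=\Omega$.

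\emph{Random design.} The number $N_S$ of points in an $r$-cell or $\bar r$-cell $S$ is binomial, with mean $\mu_S\asymp n|S|$. For large $K_0$ we have $\mu_S\ge8\log(4m/\delta)$. By the scalar Chernoff bounds, each of the events $N_S<\mu_S/2$ and $N_S>2\mu_S$ has probability at most $e^{-\mu_S/8}\le\delta/(4m)$. There are at most $m$ cells of size $\bar r$, so (b) fails with probability at most $\delta/4$.

Let $G$ be the union of the $r$-cells with $N_S\ge\mu_S/2$. Let $e_1,\dots,e_{m'}$ be an $L^2(\Omega)$-orthonormal basis of the restrictions of $\Fm$ to $\Omega$, so that $m'\le m$. Put
\[
Z=\int_{\Omega\setminus G}\sum_{j\le m'}e_j(x)^2\ud x .
\]
Each $x$ lies outside $G$ with probability at most $\delta/(4m)$, so $\EE Z\le\delta/4$. By Markov's inequality, $Z\le1/2$ with probability at least $1-\delta/2$. For $g\in\Fm$, the Cauchy--Schwarz inequality gives $g(x)^2\le\|g\|^2\sum_je_j(x)^2$. Hence $\|g\|_{L^2(\Omega\setminus G)}^2\le Z\|g\|^2$, which proves (a).
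\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}\label{app:prop}

Rounding $\rho$ down preserves \eqref{eq:res}, so we may assume that $\rho$ is dyadic. By Lemma~\ref{lem:osc} and \eqref{eq:res}, there is a constant integer $j\ge0$ such that $r=2^{-j}\rho$ satisfies
\begin{equation}\label{eq:small}
\|\omega_rg\|\le\tfrac12\big(\|g\|+\kappa\sqrt\lambda\|g\|_w\big)\qquad(g\in\Fm).
\end{equation}
Choose $K$ so large that Lemma~\ref{lem:count} applies to this $r$, and assume its conclusions.

\emph{Stability.} Let $g\in\Fm$. On an $r$-cell $S\subset G$ we have $|g|\le\inf_S|g|+\omega_rg$, and (a) gives $|S|\inf_Sg^2\lesssim n^{-1}\sum_{x_i\in S}g(x_i)^2$. Hence, for a constant $c$,
\[
2^{-1/2}\|g\|\le\|g\|_{L^2(G)}\le c\|g\|_n+\|\omega_rg\|.
\]
Insert \eqref{eq:small}. Since $2^{-1/2}>1/2$, the term $\frac12\|g\|$ can be absorbed on the left, and $\|g\|\lesssim\kappa\|g\|_*$.

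\emph{Approximation.} Let $\|f\|_{H^s(\Omega)}\le1$, let $f_m$ be the $L^2(D_L)$ projection of $Ef$ onto $\Fm$, and put $v=f-f_m$ on $\Omega$. Lemma~\ref{lem:spec}(ii) gives $\|Ef\|_{\HH^s}\lesssim1$. Comparing coefficients, and using Lemma~\ref{lem:spec}(i) for the last bound, we get
\[
\|v\|^2\lesssim R^{-s},\qquad\|f_m\|_w^2\lesssim\Gamma,\qquad\|v\|_{H^s(\Omega)}\lesssim1 .
\]
On an $\bar r$-cell $S$ we have $\sup_S|v|\le|v|+\omega_{\bar r}v$. By (b), and by Lemma~\ref{lem:osc} with $t=s$ and both scales equal to $\bar r$,
\[
\|v\|_n^2\lesssim\sum_S|S|\sup_Sv^2\lesssim\|v\|^2+\|\omega_{\bar r}v\|^2\lesssim R^{-s}+\bar r^{2s}.
\]
Lemma~\ref{lem:spec}(iii) gives $\bar r\lesssim\rho+m^{-1/d}\lesssim\rho+R^{-1/2}$. Lemma~\ref{lem:riesz} with $g=f_m$ now proves the proposition. \qed

\subsection{Proofs of Theorems~\ref{thm:1} and~\ref{thm:2}}

For Mat\'ern weights, $w_j\asymp(1+\lambda_j)^{-\tau}$. Hence $\Gamma\lesssim R^{(\tau-s)_+}$, and Lemma~\ref{lem:spec}(i) gives a constant $K_1$ with $\|g\|_{H^\tau(\Omega)}\le K_1\|g\|_w$ on $\Fm$. So \eqref{eq:res} holds with $t=\tau$ whenever $\kappa\sqrt\lambda\ge\rho^\tau$. Let $K$ be the constant of Proposition~\ref{prop:main} for these $t$ and $K_1$.

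\begin{proof}[Proof of Theorem~\ref{thm:1}]
For $n\ge K$, take $\rho=(K/n)^{1/d}\asymp h_n$ and $\kappa=1+\rho^\tau/\sqrt\lambda$. Since $n^{-1/2}\asymp h_n^{d/2}$,
\[
\kappa\asymp1+\eta^{-1/2}h_n^\nu,\qquad
\kappa\sqrt\lambda\asymp h_n^{d/2}\big(\eta^{1/2}+h_n^\nu\big),\qquad
\kappa/\sqrt n\asymp h_n^{d/2}+\eta^{-1/2}h_n^\tau .
\]
Substitute these into Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If $\lambda>1$, then $\|g\|\lesssim\sqrt\lambda\|g\|_w$ on $\Fm$, and the last claim of Lemma~\ref{lem:riesz} suffices. Otherwise take $\rho=\lambda^{1/(2\tau)}$ and $\kappa=1$. The hypothesis is then $n\rho^d\ge K\vartheta$. It remains to check that
\[
\rho^{2s}=\lambda^{s/\tau}\le R^{-s}+\lambda R^{(\tau-s)_+}.
\]
If $\lambda\le R^{-\tau}$, the first term suffices. If $R^{-\tau}<\lambda\le1$, then $\lambda^{s/\tau}=\lambda(\lambda^{-1/\tau})^{\tau-s}$ with $1\le\lambda^{-1/\tau}<R$, so the second term suffices.
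\end{proof}

\subsection{Proof of Theorem~\ref{thm:3}}

\begin{lemma}\label{lem:gauss}
Let Assumption~\ref{as:der} hold, let $R\ge e$, and put $\rho=[C\sqrt R\log(CR)]^{-1}$. For $g=\sum_{j\le m}c_j\phi_j$,
\[
\rho^d\|g\|_{H^d(\Omega)}\lesssim\|g\|+R^{-s/2}\|c\|_2 .
\]
\end{lemma}

\begin{proof}
Put $b=C\sqrt R$ and $k=\lceil(1+s)\log(CR)\rceil$. Then $k\lesssim b$ and $bk\asymp1/\rho$.

First let $v$ be a smooth function on $[-B,B]$ with $|v^{(i)}|\le ab^i$ for some $a$ and all $i\ge0$. Cut $[-B,B]$ into $\lceil2Be^2b/k\rceil$ equal intervals $J$. Then $b|J|\le k/e^2$ and $|J|^{-1}\lesssim b/k$. Let $P$ be the Taylor polynomial of $v$ of degree $k$ at an endpoint of $J$. Since $(b|J|)^k/k!\le e^{-k}$, on $J$ we have
\[
|v-P|\le ae^{-k},\qquad|v'-P'|\le abe^{-k}.
\]
Polynomials of degree at most $k$ satisfy the $L^2$ Markov inequality $\|P'\|_{L^2(J)}\lesssim k^2|J|^{-1}\|P\|_{L^2(J)}$, with an absolute constant \cite{HST}. Here $k^2|J|^{-1}\lesssim bk$. Summing squares over $J$ gives
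\begin{equation}\label{eq:1d}
\|v'\|_{L^2(-B,B)}\lesssim bk\big(\|v\|_{L^2(-B,B)}+ae^{-k}\big).
\end{equation}

By Assumption~\ref{as:der} and the Cauchy--Schwarz inequality, $|D^\alpha g|\le a_0b^{|\alpha|}$ with $a_0=CR^{d/4}\|c\|_2$. Apply \eqref{eq:1d} to $D^\alpha g$ along the lines in direction $i$, with $a=a_0b^{|\alpha|}$. Squaring and integrating in the other variables gives
\[
\|\partial_iD^\alpha g\|\lesssim bk\big(\|D^\alpha g\|+a_0b^{|\alpha|}e^{-k}\big).
\]
By induction, $\|D^\alpha g\|\lesssim(bk)^{|\alpha|}(\|g\|+a_0e^{-k})$ for $|\alpha|\le d$. Finally, $e^k\ge CR^s$ and $d/4<s/2$, so $a_0e^{-k}\le R^{-s/2}\|c\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Since $w_j\le\ell^d$, the upper bound on $n$ gives, for $g=\sum_{j\le m}c_j\phi_j$,
\[
R^{-s}\|c\|_2^2\le R^{-s}\ell^d\|g\|_w^2\le K'\lambda\|g\|_w^2 .
\]
If $R<e$, then $\|g\|\le\|c\|_2\lesssim\sqrt\lambda\|g\|_w$ and $R^{-s}\asymp1$, so the last claim of Lemma~\ref{lem:riesz} suffices.

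If $R\ge e$, Lemma~\ref{lem:gauss} gives \eqref{eq:res} with $t=d$, $\kappa=\max\{1,\sqrt{K'}\}$ and $\rho\le R^{-1/2}$. The lower bound on $n$ is exactly $n\rho^d\ge K\vartheta$, so Proposition~\ref{prop:main} applies. The function $x\mapsto\ell^2x/2-s\log(1+x)$ is convex, so its maximum on $[0,\lambda_m]$ is at an endpoint. Hence $\Gamma\le\ell^{-d}\max\{1,e^{\ell^2\lambda_m/2}R^{-s}\}$, and the theorem follows.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

The coefficients are polynomials, the operators are elliptic inside $D_L$, and each is diagonal in its tensor-product basis. So Assumption~\ref{as:op} holds. The eigenvalue with frequency or degree vector $\beta$ satisfies $1+\lambda_\beta\asymp1+|\beta|^2$. Counting lattice points gives $R\asymp m^{2/d}$.

For Assumption~\ref{as:der}, it therefore suffices to show that the normalized univariate factor $\psi_q$ of frequency or degree $q\ge0$ satisfies $|\psi_q^{(k)}|\le c^{k+1}(1+q)^k$ on $[-B,B]$, for a constant $c$ and all $k$. This is clear for trigonometric factors. For the Legendre polynomials $P_q$ on $|x|\le B/L<1$, the cases $k=0,1$ follow from
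\[
|P_q(x)|\le(2/\pi q)^{1/2}(1-x^2)^{-1/4},\qquad(1-x^2)P_q'=q(P_{q-1}-xP_q)\qquad(q\ge1);
\]
see \cite[Theorem 7.3.3 and Section 4.7]{Szego}. Derivatives of order above $q$ vanish. The remaining cases follow by induction from the differentiated Legendre equation
\[
(1-x^2)P_q^{(k+2)}=2(k+1)xP_q^{(k+1)}-[q(q+1)-k(k+1)]P_q^{(k)},\qquad k+2\le q .
\]

Now apply Theorem~\ref{thm:2} with $\lambda=R^{-\max\{s,\tau\}}$, or Theorem~\ref{thm:3} with $\lambda=\ell^dR^{-s}$ and $\ell^2\lambda_m\le1$. In both cases the sample-size conditions hold, and the bound is $\Qn\lesssim R^{-s}+\sigma_\epsilon^2/n$. \qed

\begin{thebibliography}{99}\small

\bibitem{AS} B. Adcock and A. Shadrin. Fast and stable approximation of analytic functions from equispaced samples via polynomial frames. arXiv:2110.03755.

\bibitem{ALT} R. Arcang\'eli, M. C. L\'opez de Silanes and J. J. Torrens. An extension of a bound for functions in Sobolev spaces, with applications to $(m,s)$-spline interpolation and smoothing. \emph{Numer. Math.} 107, 2007.

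\bibitem{CHM} S. N. Chandler-Wilde, D. P. Hewett and A. Moiola. Interpolation of Hilbert and Sobolev spaces: quantitative estimates and counterexamples. \emph{Mathematika} 61, 2015.

\bibitem{CDL} A. Cohen, M. A. Davenport and D. Leviatan. On the stability and accuracy of least squares approximations. \emph{Found. Comput. Math.} 13, 2013.

\bibitem{Evans} L. C. Evans. \emph{Partial Differential Equations}, 2nd ed. American Mathematical Society, 2010.

\bibitem{FHJU} F. Filbir, R. Hielscher, T. Jahn and T. Ullrich. Marcinkiewicz--Zygmund inequalities for scattered and random data on the $q$-sphere. arXiv:2303.00045.

\bibitem{FG} H. F\"uhr and K. Gr\"ochenig. Sampling theorems on locally compact groups from oscillation estimates. arXiv:math/0509178.

\bibitem{Gorny} A. Gorny. Contribution \`a l'\'etude des fonctions d\'erivables d'une variable r\'eelle. \emph{Acta Math.} 71, 1939.

\bibitem{Grisvard} P. Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.

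\bibitem{HST} E. Hille, G. Szeg\H{o} and J. D. Tamarkin. On some generalizations of a theorem of A. Markoff. \emph{Duke Math. J.} 3, 1937.

\bibitem{HMZ} D. A. Hirshberg, A. Maleki and J. R. Zubizarreta. Minimax linear estimation of the retargeted mean. arXiv:1901.10296.

\bibitem{Hor} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.

\bibitem{KSF} M. Kanagawa, B. K. Sriperumbudur and K. Fukumizu. Convergence analysis of deterministic kernel-based quadrature rules in misspecified settings. \emph{Found. Comput. Math.} 20, 2020.

\bibitem{KS} D. Krieg and M. Sonnleitner. Random points are optimal for the approximation of Sobolev functions. arXiv:2009.11275.

\bibitem{KU} D. Krieg and M. Ullrich. Function values are enough for $L_2$-approximation. \emph{Found. Comput. Math.} 21, 2021.

\bibitem{NWW} F. J. Narcowich, J. D. Ward and H. Wendland. Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting. \emph{Math. Comp.} 74, 2005.

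\bibitem{OHagan} A. O'Hagan. Bayes--Hermite quadrature. \emph{J. Statist. Plann. Inference} 29, 1991.

\bibitem{Stein} E. M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{Szego} G. Szeg\H{o}. \emph{Orthogonal Polynomials}, 4th ed. American Mathematical Society, 1975.

\bibitem{TZ} R. Tuo and L. Zou. Asymptotic theory for linear functionals of kernel ridge regression. arXiv:2403.04248.

\bibitem{Utreras} F. I. Utreras. Convergence rates for multivariate smoothing spline functions. \emph{J. Approx. Theory} 52, 1988.

\bibitem{ZL} H. Zhu and C. Li. Scalable Bayesian quadrature via operator-adapted features. arXiv:2610.38212, 2026.

\end{thebibliography}

\end{document}
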